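\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage[margin=25mm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ze}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sch}{\mathcal{S}}
\newcommand{\field}{\mathcal{X}}
\newcommand{\mart}{\mathcal{M}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[The Sasamoto-Spohn model by time reversal]{Scaling of the Sasamoto-Spohn model by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jara and Moreno Flores that the equilibrium Sasamoto-Spohn model on the whole line converges to the energy solution of the stochastic Burgers equation. Reversing the noise together with the process expresses the errors in the nonlinear term exactly as sums of orthogonal It\^o integrals. No generator, $H_{-1}$ norm or Kipnis-Varadhan inequality is used.
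\end{abstract}

\maketitle

\section{Model and results}

This note is about a lattice approximation of the stochastic Burgers equation
\begin{equation}\label{eq:burgers}
\partial_t u=\tfrac12\partial_x^2u+\partial_xu^2+\partial_x\mathscr{W},
\end{equation}
driven by a space-time white noise $\mathscr{W}$. The approximation is the Sasamoto-Spohn model \cite{KS,LS,SS},
\begin{equation}\label{eq:model}
du_j=\big(\tfrac12\Delta u_j+\gamma B_j(u)\big)\,dt+d\xi_j-d\xi_{j-1},\qquad j\in\ze,
\end{equation}
in which $\Delta u_j=u_{j+1}+u_{j-1}-2u_j$ and
\[
B_j(u)=w_j-w_{j-1},\qquad w_j=\tfrac13(u_j^2+u_ju_{j+1}+u_{j+1}^2).
\]
Let $\mu$ be the standard Gaussian product measure on $\re^\ze$. An \emph{equilibrium solution} is a continuous process $(u,\xi)$ satisfying \eqref{eq:model}, such that $u(t)$ has law $\mu$ for all $t$ and the $\xi_j$ are independent standard Brownian motions in the filtration of $(u,\xi)$. We will see that it exists, is unique in law, and is the limit of the periodic systems started from $\mu$. It is therefore the process considered by Jara and Moreno Flores in \cite{JM}, where the following result is due.

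\begin{theorem}\label{thm:main}
Let $u^n$ be the equilibrium solution of \eqref{eq:model} with $\gamma=n^{-1/4}$, and set
\[
\field^n_t(\varphi)=n^{-1/4}\sum_j u^n_j(nt)\,\varphi(j/\sqrt n).
\]
For every $T>0$, the processes $\field^n$ converge in distribution in $C([0,T],\sch'(\re))$ to the unique energy solution of \eqref{eq:burgers}.
\end{theorem}

On the torus, limit points were studied in \cite{GuJ}, and convergence was proved in \cite{GP-reloaded} with paracontrolled distributions. The proof in \cite{JM} adapts the method of \cite{GJS}. It computes the generator, invokes the Kipnis-Varadhan inequality, and solves four variational problems by Gaussian integration by parts. Tightness then takes a covariance computation and an optimization over block sizes in two time regimes. Butelmann and Moreno Flores \cite{BM} shortened this scheme, for coupled models on the torus, by replacing the square of a block average with a product of two disjoint averages. They refer back to \cite{JM} to recover the usual nonlinearity.

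Our starting point is that the uniqueness theorem for energy solutions requires the time-reversed dynamics in any case. If one also records the reversed noise $\hat\xi$, a Riemann sum shows that
\[
\int u_i(u_k-u_{k+1})\,ds=\int u_i\,d\xi_k+\int\hat u_i\,d\hat\xi_k+\text{constant}.
\]
The integrals $\int u_i\,d\xi_k$ are orthogonal for distinct pairs $(i,k)$, so the cost of moving one factor of a product $u_iu_k$ is given by It\^o's isometry. Both $w_j$ and the square of a block average are averages of such products. Hence this one computation replaces all the replacement lemmas. The resulting bound is uniform in time, and it gives tightness as well. Apart from textbook probability, we only use the uniqueness theorem of \cite{GP-uniqueness} and Mitoma's criterion, as in \cite{JM}, and a version of Skorokhod's representation theorem.

Several ideas are borrowed. The identity above is an instance of the forward-backward calculus of Lyons and Zheng \cite{LZ}. That calculus also underlies the Kipnis-Varadhan inequality and the It\^o trick of \cite{GuJ}, where it is applied to the solution of a Poisson equation; we apply it directly to the integrand $u_i$. Telescoping into nearest-neighbor differences comes from \cite{GJS}, and the comparison with block averages from \cite{GJ}. The Brownian character of $\hat\xi$ is analogous to the Burke property of \cite{OY}, and we obtain it from the classical ground state form of Girsanov's formula.

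Section \ref{sec:energy} fixes the notion of solution and Section \ref{sec:reversal} treats time reversal. The main estimate is in Section \ref{sec:BG}. Sections \ref{sec:tightness} and \ref{sec:convergence} deduce Theorem \ref{thm:main} from it, and the appendix passes from the periodic system to the infinite one.

\vspace{2ex}
\noindent\textsc{Notations:} We write $\sch=\sch(\re)$ for the Schwartz space, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\cale(f)=\int f^2\,dx$. The lattice spacing is $\delta=n^{-1/2}$. We also set $v_j=u_{j+1}-u_j$ and $i_\eps(x)=\eps^{-1}\one_{(x,x+\eps]}$.

\section{Energy solutions of the Burgers equation}\label{sec:energy}

Let $\field$ be a process with paths in $C(\re_+,\sch')$ such that each $\field_t$ is a white noise of variance $1$. Then $\field_t(f)$ is defined for $f\in L^2(\re)$ by isometry, and the regularized nonlinearity is
\[
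\cala^\eps_t(\varphi)=-\int_0^t\int_\re\field_s(i_\eps(x))^2\,\varphi'(x)\,dx\,ds,\qquad\varphi\in\sch.
\]
The minus sign comes from integrating $\partial_xu^2$ by parts. The following notion originates in \cite{GJ} and was refined in \cite{GuJ}.

\begin{definition}\label{def:energy}
Such a process $\field$ is an energy solution of \eqref{eq:burgers} if there is a process $\cala$ with paths in $C(\re_+,\sch')$ such that the following hold for all $\varphi\in\sch$.
\begin{itemize}
\item[(N)] For each $t$, $\cala^\eps_t(\varphi)\to\cala_t(\varphi)$ in $L^2$ as $\eps\to0$. Moreover, $\cala(\varphi)$ has zero quadratic variation: for each $T$, $h^{-1}\int_0^T(\cala_{s+h}(\varphi)-\cala_s(\varphi))^2ds\to0$ in probability as $h\to0$.
\item[(M)] In the filtration of $(\field,\cala)$, the process
\[
\mart_t(\varphi)=\field_t(\varphi)-\field_0(\varphi)-\tfrac12\int_0^t\field_s(\varphi'')\,ds-\cala_t(\varphi)
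\]
is a Brownian motion with variance $t\,\cale(\varphi')$.
\item[(R)] For each $T$, the pair $(\field_{T-t},\cala_{T-t}-\cala_T)_{t\le T}$ also satisfies {\rm(M)}.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Section 2.1]{GP-uniqueness}}]\label{thm:unique}
Any two energy solutions of \eqref{eq:burgers} have the same law.
\end{theorem}

The definition in \cite{JM} omits (R), which is a hypothesis of Theorem \ref{thm:unique}, and lists two energy estimates. We verify these too. They state that, for some $\kappa$ and all $\varphi\in\sch$, $s<t$ and $0<\eps'<\eps<1$,
\begin{gather}
\Big\|\int_s^t\field_r(\varphi'')\,dr\Big\|_2^2\le\kappa(t-s)\cale(\varphi'),\tag{EC1}\\
\big\|(\cala^\eps_t-\cala^\eps_s)(\varphi)-(\cala^{\eps'}_t-\cala^{\eps'}_s)(\varphi)\big\|_2^2\le\kappa(t-s)\,\eps\,\cale(\varphi').\tag{EC2}
\end{gather}

\section{Invariant measure and time reversal}\label{sec:reversal}

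Given $T>0$, define for $t\in[0,T]$
\begin{equation}\label{eq:hat}
\hat u(t)=u(T-t),\qquad\hat\xi_j(t)=\xi_j(T-t)-\xi_j(T)-\int_{T-t}^Tv_j(s)\,ds.
\end{equation}
We begin with the system \eqref{eq:model} on $\ze/M\ze$, $M\ge3$, where invariance and time reversal come from the same formula.

\begin{lemma}\label{lem:periodic}
Start the periodic system from a standard Gaussian vector independent of $\xi$. It does not explode, and $(\hat u,\hat\xi)$ is distributed as the same system with parameter $-\gamma$. In particular, $u(T)$ is a standard Gaussian vector.
\end{lemma}

\begin{proof}
The vector field $B$ satisfies
\[
u\cdot B(u)=\tfrac13\sum_j(u_j^3-u_{j+1}^3)=0,\qquad\operatorname{div}B(u)=\tfrac13\sum_j(u_{j+1}-u_{j-1})=0.
\]
In terms of $y(t)=\xi(t)+\frac12\int_0^tv\,ds$, the system reads
\begin{equation}\label{eq:flow}
du_j=\gamma B_j(u)\,dt+dy_j-dy_{j-1},
\end{equation}
and It\^o's formula gives
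\begin{equation}\label{eq:ito}
d|u|^2=2M\,dt-2v\cdot dy.
\end{equation}
The drift of $|u|^2$ is at most $2M$, which rules out explosion. Let $P_\gamma$ be the law of $(u,y)$ on $[0,T]$. The transformation \eqref{eq:hat} corresponds to
\[
\theta(u,y)=\big(u(T-\cdot),\,y(T-\cdot)-y(T)\big),
\]
so we must show that $\theta$ maps $P_\gamma$ to $P_{-\gamma}$.

For a fixed continuous path $y$, \eqref{eq:flow} is a divergence-free ordinary differential equation for $z_j=u_j-y_j+y_{j-1}$. Its solutions exist on $[0,T]$ in both time directions, since
\[
\Big|\frac{d}{dt}|z|^2\Big|=2|\gamma|\,|(z-u)\cdot B(u)|\le C_y(1+|z|^2).
\]
By Liouville's theorem, $u(0)\mapsto u(T)$ preserves Lebesgue measure. Let $Q_\gamma$ be the $\sigma$-finite law of $(u,y)$ when $(u(0),y)$ is distributed as Lebesgue measure times Wiener measure and $u$ solves \eqref{eq:flow}. Then $(u(T),y)$ is distributed like $(u(0),y)$, and hence $\theta$ maps $Q_\gamma$ to $Q_{-\gamma}$.

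Neither dynamics explodes, so Girsanov's theorem applies by localization. Together with \eqref{eq:ito}, which also holds under $Q_\gamma$, it gives
\begin{align*}
\frac{dP_\gamma}{dQ_\gamma}
&=(2\pi)^{-M/2}\exp\Big(-\frac{|u(0)|^2}2+\frac12\int_0^Tv\cdot dy-\frac18\int_0^T|v|^2dt\Big)\\
&=(2\pi)^{-M/2}\exp\Big(\frac{MT}2-\frac{|u(0)|^2+|u(T)|^2}4-\frac18\int_0^T|v|^2dt\Big).
\end{align*}
The last expression is invariant under $\theta$ and does not involve $\gamma$.
\end{proof}

Letting $M\to\infty$, as is done in Appendix \ref{sec:construction}, we obtain the statement on $\ze$.

\begin{proposition}\label{prop:reversal}
For each $\gamma\in\re$, an equilibrium solution $(u,\xi)$ exists and is unique in law. The process $(\hat u,\hat\xi)$ is an equilibrium solution on $[0,T]$ with parameter $-\gamma$.
\end{proposition}

\section{The second-order Boltzmann-Gibbs principle}\label{sec:BG}

Let $(u,\xi)$ be an equilibrium solution and fix $T>0$. By Proposition \ref{prop:reversal}, the It\^o integrals
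\[
I^{i,k}_t=\int_0^tu_i\,d\xi_k,\qquad\hat I^{i,k}_t=\int_0^t\hat u_i\,d\hat\xi_k
\]
are martingales, in the forward and in the backward filtration respectively. The $\xi_k$ are independent and the $u_i(s)$ are orthonormal, so
\begin{equation}\label{eq:orth}
\esp\big[I^{i,k}_TI^{i',k'}_T\big]=\esp\big[\hat I^{i,k}_T\hat I^{i',k'}_T\big]=T\,\one_{(i,k)=(i',k')}.
\end{equation}

\begin{lemma}\label{lem:identity}
For all $i,k\in\ze$ and $t\le T$,
\[
\int_0^tu_i(u_k-u_{k+1})\,ds=I^{i,k}_t+\hat I^{i,k}_T-\hat I^{i,k}_{T-t}+(\one_{i=k}-\one_{i=k+1})\,t.
\]
\end{lemma}

\begin{proof}
Take partitions $(s_m)$ of $[0,t]$ with vanishing mesh. Left endpoints for the reversed process are right endpoints for the original one. Thus, by \eqref{eq:hat}, $\hat I^{i,k}_T-\hat I^{i,k}_{T-t}$ is the limit in probability of
\[
-\sum_mu_i(s_{m+1})\Big(\xi_k(s_{m+1})-\xi_k(s_m)+\int_{s_m}^{s_{m+1}}v_k\,ds\Big).
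\]
This limit is $-I^{i,k}_t-\langle u_i,\xi_k\rangle_t-\int_0^tu_iv_k\,ds$, and $\langle u_i,\xi_k\rangle=\langle\xi_i-\xi_{i-1},\xi_k\rangle$.
\end{proof}

For $l\ge1$, write $\bar u^l_j=\frac1l\sum_{p=1}^lu_{j+p}$.

\begin{proposition}\label{prop:BG}
If $\psi\in\ell^1(\ze)$ and $\sum_j\psi_j=0$, then
\[
\Big\|\sup_{t\le T}\Big|\int_0^t\sum_j\psi_j\big(w_j-(\bar u^l_j)^2\big)\,ds\Big|\,\Big\|_2\le10\,\sigma,\qquad\text{where }\ \sigma^2=Tl\sum_j\psi_j^2.
\]
\end{proposition}

\begin{proof}
For $p,q\in\{0,\dots,l\}$, let $J^{p,q}_t=\int_0^t\sum_j\psi_ju_{j+p}u_{j+q}\,ds$. Both $w_j$ and $(\bar u^l_j)^2$ are averages of products $u_{j+p}u_{j+q}$ with $p,q$ in this range. The integral in the statement is therefore an average of differences $J^{p,q}-J^{p',q'}$. We change one index at a time. Since $J^{p,q}=J^{q,p}$, it suffices to show that $\|\sup_{t\le T}|J^{p,q}_t-J^{p,q'}_t|\|_2\le5\sigma$ for $q<q'$.

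Multiply Lemma \ref{lem:identity} for $(i,k)=(j+p,j+m)$ by $\psi_j$, and sum over $j\in\ze$ and $q\le m<q'$. The left side telescopes, and the deterministic terms cancel because $\sum_j\psi_j=0$. We get
\[
J^{p,q}_t-J^{p,q'}_t=N_t+\hat N_T-\hat N_{T-t},\qquad N=\sum_j\sum_{m=q}^{q'-1}\psi_jI^{j+p,j+m},
\]
with $\hat N$ built in the same way from $\hat I$. The pairs $(j+p,j+m)$ are all distinct, so \eqref{eq:orth} gives
\[
\esp[N_T^2]=\esp[\hat N_T^2]=T(q'-q)\sum_j\psi_j^2\le\sigma^2.
\]
By Doob's inequality, the three terms contribute at most $2\sigma+\sigma+2\sigma$.
\end{proof}

\section{Tightness}\label{sec:tightness}

From now on $u=u^n$. Fix $\varphi\in\sch$ and let
\[
\psi_j=\frac1\delta\int_{j\delta}^{(j+1)\delta}\varphi'\,dx,\qquad\Delta_n\varphi=\frac{\varphi(\cdot+\delta)+\varphi(\cdot-\delta)-2\varphi}{\delta^2}.
\]
Then $\sum_j\psi_j=0$, and $\delta\sum_j\psi_j^2$ is at most $\cale(\varphi')$ and converges to it. Summation by parts in \eqref{eq:model}, with $\gamma=\delta^{1/2}$, gives
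\begin{equation}\label{eq:decomp}
\field^n_t(\varphi)=\field^n_0(\varphi)+\tfrac12\int_0^t\field^n_s(\Delta_n\varphi)\,ds+\calb^n_t(\varphi)+\mart^n_t(\varphi),
\end{equation}
where
\[
\calb^n_t(\varphi)=-\int_0^t\sum_j\psi_jw_j(ns)\,ds,\qquad\mart^n_t(\varphi)=-\delta^{3/2}\sum_j\psi_j\xi_j(nt).
\]
By \eqref{eq:model} and equilibrium, $\esp\sup_{t\le T}|u_j(t)|$ and $\esp\int_0^T|w_j|\,dt$ are bounded in $j$. This justifies the summation and shows that $\field^n$ and $\calb^n$ have paths in $C(\re_+,\sch')$.

Mitoma's criterion \cite{Mitoma} says that a sequence $\mathcal Y^n$ is tight in $C(\re_+,\sch')$ provided that $\mathcal Y^n(\varphi)$ is tight in $C([0,T],\re)$ for all $\varphi$ and $T$. We apply it to $\field^n$ and $\calb^n$.

\subsection{Linear terms}
The variables $\field^n_0(\varphi)$ and $\field^n_s(\Delta_n\varphi)$ are centered Gaussians with bounded variances. The process $\mart^n(\varphi)$ is a Brownian motion with variance $t\delta\sum_j\psi_j^2$. If $\omega_h$ denotes the modulus of continuity on $[0,T]$, the Cauchy-Schwarz inequality gives
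\begin{equation}\label{eq:modulus}
\esp\Big[\omega_h\Big(\int_0^\cdot Y_s\,ds\Big)\Big]\le\sqrt{hT}\,\sup_s\|Y_s\|_2.
\end{equation}
Hence the terms on the right of \eqref{eq:decomp} other than $\calb^n(\varphi)$ are tight.

\subsection{Nonlinear term}
Given $\eps>0$, take $l=\lceil\eps/\delta\rceil$ and $\eps_n=l\delta$. For $x\in[j\delta,(j+1)\delta)$ we have $\field^n_s(i_{\eps_n}(x))=\delta^{-1/2}\bar u^l_j(ns)$, which is a centered Gaussian with variance $1/\eps_n$. Consequently,
\[
\cala^{n,\eps}_t(\varphi):=-\int_0^t\int_\re\field^n_s(i_{\eps_n}(x))^2\varphi'(x)\,dx\,ds=-\int_0^t\sum_j\psi_j\,\bar u^l_j(ns)^2\,ds,
\]
and Proposition \ref{prop:BG} with time horizon $nT$ becomes
\begin{equation}\label{eq:key}
\Big\|\sup_{t\le T}\big|\calb^n_t(\varphi)-\cala^{n,\eps}_t(\varphi)\big|\,\Big\|_2\le10\sqrt{T\eps_n\cale(\varphi')}.
\end{equation}
The time derivative of $\cala^{n,\eps}(\varphi)$ has $L^2$ norm at most $K/\eps$, where $K=\sqrt3\int|\varphi'|$. So \eqref{eq:modulus} and \eqref{eq:key} yield
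\[
\limsup_{n\to\infty}\esp\big[\omega_h(\calb^n(\varphi))\big]\le20\sqrt{T\eps\,\cale(\varphi')}+K\eps^{-1}\sqrt{hT}.
\]
Letting $h\to0$ and then $\eps\to0$ shows that $\calb^n(\varphi)$ is tight. By \eqref{eq:decomp}, so is $\field^n(\varphi)$.

\section{Convergence}\label{sec:convergence}

We use Skorokhod's theorem in the form given in \cite{Jak}: in a topological space whose points are separated by countably many continuous functions, every tight sequence has a subsequence that can be realized so as to converge almost surely. The space $C(\re_+,\sch')^2$ has this property. Starting from any subsequence and passing to a further one, we may thus assume that $(\field^n,\calb^n)\to(\field,\cala)$ almost surely. The processes $\mart^n$ and $\cala^{n,\eps}$ are functions of $(\field^n,\calb^n)$, so they are defined on the new probability space too. We show that $(\field,\cala)$ satisfies Definition \ref{def:energy}.

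\subsection{Convergence at fixed times}
For a function $f$, let $f^\delta(x)=f(\delta\lfloor x/\delta\rfloor)$. Then $\field^n_s(f)$ is a centered Gaussian with variance $\cale(f^\delta)$. Hence $\field_s$ is a white noise of variance $1$, and for $g\in\sch$ the convergence $\field^n_s(g)\to\field_s(g)$ holds in $L^4$. If $f_n^\delta\to f$ in $L^2(\re)$, comparison with $g$ gives
\[
\limsup_{n\to\infty}\|\field^n_s(f_n)-\field_s(f)\|_4\le2\cdot3^{1/4}\,\cale(f-g)^{1/2}.
\]
Since $g$ is arbitrary, $\field^n_s(f_n)\to\field_s(f)$ in $L^4$. We take $f_n=\Delta_n\varphi$ and $f_n=i_{\eps_n}(x)$, and integrate using dominated convergence. This gives, in $L^2$,
\begin{equation}\label{eq:conv}
\int_0^t\field^n_s(\Delta_n\varphi)\,ds\to\int_0^t\field_s(\varphi'')\,ds,\qquad\cala^{n,\eps}_t(\varphi)\to\cala^\eps_t(\varphi).
\end{equation}

\subsection{Nonlinear term}
An equilibrium solution restarted at a later time is again an equilibrium solution, so \eqref{eq:key} also applies to increments over $[s,t]$. By \eqref{eq:conv} and Fatou's lemma,
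\begin{equation}\label{eq:limit}
\big\|(\cala_t-\cala_s)(\varphi)-(\cala^\eps_t-\cala^\eps_s)(\varphi)\big\|_2\le10\sqrt{(t-s)\,\eps\,\cale(\varphi')}.
\end{equation}
This proves (EC2) and the convergence in (N). We also have $\|(\cala^\eps_{s+h}-\cala^\eps_s)(\varphi)\|_2\le Kh/\eps$. Taking $\eps=h^{1/3}$ in \eqref{eq:limit} gives $\|(\cala_{s+h}-\cala_s)(\varphi)\|_2^2\le C_\varphi h^{4/3}$, so $\cala(\varphi)$ has zero quadratic variation.

\subsection{Martingale terms}
By \eqref{eq:decomp} and \eqref{eq:conv}, $\mart^n_t(\varphi)\to\mart_t(\varphi)$ in probability for each $t$. For $s<t$, the increment $\mart^n_t(\varphi)-\mart^n_s(\varphi)$ is independent of $(\field^n_r,\calb^n_r)_{r\le s}$. It is a centered Gaussian whose variance tends to $(t-s)\cale(\varphi')$. Independence and Gaussianity pass to the limit, and $\mart(\varphi)$ is continuous. This proves (M).

By Proposition \ref{prop:reversal} with horizon $nT$, the pair $(\field^n_{T-t},\calb^n_{T-t}-\calb^n_T)$ consists of the field and the nonlinear term of an equilibrium solution with parameter $-\gamma$. It therefore satisfies \eqref{eq:decomp}, with $\hat\xi$ in place of $\xi$ in the martingale. The same argument then proves (R).

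Finally, let $\hat\mart$ be the Brownian motion given by (R) with $T=t$. Then
\[
\int_s^t\field_r(\varphi'')\,dr=-\big(\mart_t(\varphi)-\mart_s(\varphi)\big)-\hat\mart_{t-s}(\varphi),
\]
which gives (EC1).

Every subsequence of $(\field^n)$ thus has a further subsequence converging in distribution to an energy solution. By Theorem \ref{thm:unique} the whole sequence converges, and Theorem \ref{thm:main} is proved. \qed

\appendix

\section{Construction of the dynamics}\label{sec:construction}

We prove Proposition \ref{prop:reversal} by a standard iteration, of the kind used in \cite{LLL}. Let $u(0)$ have law $\mu$ and be independent of $\xi$. Let $u^m$ be the periodic system on $\{-m,\dots,m\}$ built from these data. Let $u'$ be either $u^{m+1}$ or an equilibrium solution with the same data.

Both $u^m$ and $u'$ satisfy \eqref{eq:model} at the sites $|j|<m$. At these sites, $D_j=|u^m_j-u'_j|$ obeys
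\[
D_j(t)\le C\int_0^tR_j(s)\sum_{|i-j|\le1}D_i(s)\,ds,\qquad R_j=1+\sum_{|i-j|\le1}\big(|u^m_i|+|u'_i|\big),
\]
where $C$ depends only on $\gamma$. Iterate this $k=m-|j|$ times. The result bounds $\sup_{t\le T}D_j(t)$ by $C^k$ times a sum of $3^k$ integrals over a simplex of volume $T^k/k!$. Each integrand is a product of $k$ factors of type $R$ and one of type $D$. By Lemma \ref{lem:periodic}, all the variables $u^m_i(s)$ and $u'_i(s)$ are standard Gaussians, so each factor has $L^{k+1}$ norm at most $C'\sqrt{k+1}$. H\"older's inequality gives
\[
\esp\Big[\sup_{t\le T}D_j(t)\Big]\le\frac{(3CT)^k}{k!}\big(C'\sqrt{k+1}\big)^{k+1},
\]
which is summable in $k$.

With $u'=u^{m+1}$, this shows that each $u^m_j$ converges almost surely, locally uniformly in time. The limit $u$ is adapted to $u(0)$ and $\xi$, solves \eqref{eq:model}, and has law $\mu$ at all times. So $(u,\xi)$ is an equilibrium solution. The other choice of $u'$ shows that every equilibrium solution equals this limit, which gives uniqueness. Finally, each coordinate in \eqref{eq:hat} is a continuous function of finitely many coordinates of $(u,\xi)$. The equality in law of Lemma \ref{lem:periodic} therefore passes to the limit. \qed

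\end{document}
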